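\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb}

\newcommand\BB{{\mathcal B}}
\newcommand\cc{{\mathfrak c}}
\newcommand\ind{\operatorname{ind}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\trInd{\operatorname{trInd}}
\newcommand\St{\mathrm{St}}
\newcommand\iv{^{-1}}
\newcommand\res{\mathord{\upharpoonright}}

\newenvironment{itemizz}{\begin{itemize}\setlength{\itemsep}{-1mm}}{\end{itemize}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conditions}[theorem]{Conditions}

\newenvironment{proof}{{\bf Proof.}}{\hfill$\square$\medskip}
\newenvironment{proofof}[1]{\medskip\textbf{Proof of #1.}}{\hfill$\square$\medskip}

\begin{document}

\title{One Dimensional Compacta with\\ $\ind = 2$ and Arbitrary $\Ind$}
\author{Claude}
\date{Autonomous unpublished manuscript}
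\maketitle

\begin{abstract}
We construct in ZFC, for each $n$ with $2 \le n \le \infty$, a separable
first countable compactum with $\dim = 1$, $\ind = 2$ and $\Ind = n$, and we
determine all triples $(\dim,\ind,\Ind)$ which occur for compacta.
\end{abstract}

\section{Introduction}
\label{sec-intro}

By a \emph{compactum} we mean a compact Hausdorff space.
A \emph{partition} between disjoint closed sets $A,B \subseteq X$ is a closed
set $L$ such that $X \setminus L$ is the union of disjoint open sets
$U \supseteq A$ and $V \supseteq B$.
Starting from $\Ind \emptyset = -1$, one puts $\Ind X \le n$ iff any two
disjoint closed sets have a partition $L$ with $\Ind L \le n-1$.
The definition of $\ind$ is the same, except that one of the two sets is a
singleton. The covering dimension is $\dim$, and each of the three functions
takes the value $\infty$ when no finite bound holds. Our main result is:

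\begin{theorem}
\label{thm-main}
For each $n$ with $2 \le n \le \infty$, there is a separable first countable
compactum $X$ such that $\dim X = 1$, $\ind X = 2$, and $\Ind X = n$.
\end{theorem}

Three relations among these functions are classical for compacta:
$\dim X \le \ind X \le \Ind X$; if $\dim X = 0$ then $\Ind X = 0$; and if
$\ind X = 1$ then $\Ind X = 1$ (see Engelking \cite{En}).
Our construction shows that there are no others:

\begin{theorem}
\label{thm-triples}
For $k,\ell,n \in \omega \cup \{\infty\}$, the following are equivalent:
\begin{itemizz}
\item[1.] Some compactum $X$ has $\dim X = k$, $\ind X = \ell$, $\Ind X = n$.
\item[2.] Some separable first countable compactum has these dimensions.
\item[3.] Either $k = \ell = n \le 1$, or $1 \le k \le \ell \le n$ and
$\ell \ge 2$.
\end{itemizz}
\end{theorem}

The problem of relating the three dimensions of a compactum goes back to
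Alexandroff \cite{Al}. Lunc \cite{Lu} and Lokucievski\u\i\ \cite{Lo}
separated $\dim$ from $\ind$, and Vop\v enka \cite{Vo} showed that this gap
can be arbitrary. Fedorchuk \cite{Fe} obtained $\dim < \ind$ in a separable
first countable compactum, and Charalambous and Krzempek \cite{CK} have
separable first countable continua with arbitrary gaps of this kind.
The gap between $\ind$ and $\Ind$ has been harder to control.
Filippov \cite{Fi1} gave the first compactum with $\ind < \Ind$, and in
\cite{Fi2} he obtained $\dim = 1$, $\ind = \ell$, $\Ind = 2\ell - 1$ for each
$\ell \ge 1$; see \cite{Ch,En} for accounts of the subject.
As far as we know, it has been open whether $\Ind$ is bounded by any function
of $\ind$ on compacta, and even whether a compactum with $\ind = 2$ can have
$\Ind \ge 4$.

Our method is adapted from Hart and Kunen \cite{HK}, who use $\diamondsuit$
to build a continuum with $\dim = 1$ and $\ind = \infty$.
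At each step of their inverse system, one point is expanded, and every point
of the new fiber is made a limit of each of some prescribed countable
families (Lemma 2.7 and condition (C8) of \cite{HK}); this develops the
resolutions of \cite{Fe}. If two such families lie on opposite sides of a
partition, then the partition contains the whole fiber.
Here, the fiber $Y$ will be a union of $m$ closed one-dimensional pieces, and
each of $2m$ prescribed sequences will accumulate on just \emph{one} piece.
Every partition between two fixed closed sets will, at some point, have $m$
of the sequences on each side, and so will contain $Y$. A basic neighborhood
with that point on its boundary will meet only one of the sequences in an
infinite set, so its boundary will contain only one piece.
Thus $\Ind$ goes up while $\ind$ does not.

Some other ingredients are also old. Forcing all partitions to contain the
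previous space is the method of \cite{Vo}. Reserving two disjoint dense sets
of cuts, to write a space as a union of one-dimensional sets, comes from
\cite{Lo}. Using the failure of the finite sum theorem to separate $\ind$
from $\Ind$ is Filippov's idea.
The main new ingredient is a metric curve in which partitions cannot avoid
points of the kind just described. This curve is built in Section
\ref{sec-graphs}. Section \ref{sec-inv} contains the inductive step, and
both theorems are derived in Section \ref{sec-triples}.

Besides the three relations above, we use the following standard facts about
compacta \cite{En}. All three dimensions are monotone for closed subspaces,
and on a finite topological sum they equal the maximum of their values on the
summands. The countable closed sum theorem holds for $\dim$. All three
dimensions of $[0,1]^k$ equal $k$, and those of the Hilbert cube are
$\infty$. Finally, a point which forms a component by itself has a local base
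of clopen sets.

\section{On Graphs}
\label{sec-graphs}

Throughout this section, fix $m \ge 1$ and let $N = 2m^2 + 1$.
We define finite connected graphs $G_j$, without loops or multiple edges, and
regard $G_j$ as a metric space, with edges of length $3^{-j}$ and path metric
$d_j$. (Inverse limits of graphs are a familiar source of curves; compare
Laakso \cite{La}.)

Let $G_0 = [0,1]$, with the single edge $e_0$. Given $G_j$, first trisect
each of its edges. In the resulting graph, replace each vertex $w$ by $N$
vertices $(w,a)$, for $a < N$, and replace each edge $ww'$ by the $N^2$ edges
joining some $(w,a)$ to some $(w',a')$. This is $G_{j+1}$. The bonding map
$G_{j+1} \to G_j$ sends $(w,a)$ to $w$ and is isometric on each edge. It is
onto and finite-to-one, and it does not increase distances.

Let $M$ be the inverse limit, with projections $\pi_j : M \to G_j$, and let
$h = \pi_0 : M \to [0,1]$. The \emph{height} of a point of $G_j$ is its image
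in $[0,1]$. The heights of adjacent vertices of $G_j$ differ by $3^{-j}$.

Let $E$ be the countable set of all edges of all the $G_j$; the edges of
$G_j$ have \emph{level} $j$. Let $e$ have level $j$. Its \emph{descendants}
are the edges of level $\ge j$ which are mapped into $e$, and its
\emph{children} are the descendants of level $j+1$. The $N^2$ children mapped
onto the middle third of $e$ are the \emph{middle children}.
If $v$ is an end of $e$, let $\Lambda(e,v)$ be the set of the $N$ vertices of
$G_{j+1}$ which are mapped to the trisection point of $e$ nearer to $v$.
Each of these is adjacent to every $(v,a)$, and lies on $N$ middle children of
$e$. A point $z \in M$ is \emph{over} $e$ iff $\pi_j(z)$ is in the interior
of $e$. A point over a descendant of $e$ is also over $e$.

\begin{definition}
If $w$ is a vertex of $G_j$, where $j \ge 1$, then the \emph{star} $\St(w)$
is the set of $z \in M$ such that either $\pi_j(z) = w$ or $z$ is over an
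edge of $G_j$ with end $w$. Let $\BB$ be the family of all stars.
\end{definition}

\begin{lemma}
\label{lemma-bases}
$M$ is a metrizable compactum, and:
\begin{itemizz}
\item[1.] $\BB$ is a base for $M$. If $w$ is a vertex of $G_j$ and
$z \in \partial\St(w)$, then $\pi_j(z)$ is a vertex adjacent to $w$.
\item[2.] If $F \subseteq M$ is closed and $h(F)$ is finite, then
$\ind F \le 0$. In particular, this applies to the boundary of a finite union
of stars.
\item[3.] If $Q$ is dense in $[0,1]$, then the open $O \subseteq M$ for which
$h(\partial O)$ is a finite subset of $Q$ form a base for $M$.
\end{itemizz}
\end{lemma}
\begin{proof}
For each $j \ge 1$, the stars of the vertices of $G_j$ form an open cover of
$M$, and their projections to any $G_k$ with $k \le j$ have diameter at most
$2 \cdot 3^{-j}$. So $\BB$ is a base, and the rest of (1) holds because
$\pi_j$ is continuous. For (2), $F$ is contained in an inverse limit of
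finite sets. For (3), each $G_j$ has a base of open sets whose boundaries are
finite and have heights in $Q$; take their preimages in $M$.
\end{proof}

A partition will be recorded by coloring the edges according to its two
sides.

\begin{definition}
A \emph{coloring} is a map $\chi : E \to \{\mathrm{red},\mathrm{blue}\}$.
It is \emph{admissible} iff each edge has the same color as the majority of
its middle children, the children of $e_0$ with heights in $[0,1/3]$ are red,
and the children of $e_0$ with heights in $[2/3,1]$ are blue.
\end{definition}

\begin{lemma}
\label{lemma-majority}
Let $\varphi$ be a coloring in which all edges with heights in $[0,1/3]$ are
red and all edges with heights in $[2/3,1]$ are blue. Then there is an
admissible $\chi$ such that every edge $e$ has a descendant $e'$ with
$\varphi(e') = \chi(e)$.
\end{lemma}
\begin{proof}
For $J \in \omega$, let $\chi_J$ agree with $\varphi$ on the levels $\ge J$.
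On the lower levels, working downward, give each edge the majority color of
its middle children. Let $\chi$ be a cluster point of
$\langle \chi_J : J \in \omega \rangle$ in the product topology.
The majority rule at a given edge involves finitely many edges and holds for
all large $J$, so it holds for $\chi$.
Given $e$, choose $J$ above its level with $\chi_J(e) = \chi(e)$. Passing
repeatedly to a middle child of the same $\chi_J$--color, we reach a
descendant $e'$ of level $J$ with $\varphi(e') = \chi(e)$. This property also
gives the children of $e_0$ the required colors.
\end{proof}

\begin{definition}
\label{def-corner}
A point $x \in M$ is a \emph{corner} of $\chi$ iff there are edges $e^i_j$ of
level $j$, for $i < 2m$ and $j \ge 1$, such that:
\begin{itemizz}
\item[a.] For each $j$, the $e^i_j$ are distinct; they are red for $i < m$
and blue for $i \ge m$.
\item[b.] Whenever $z^i_j \in M$ is over $e^i_j$ for all $i,j$, each sequence
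$\langle z^i_j : j \ge 1 \rangle$ converges to $x$.
\item[c.] For any such $z^i_j$, and any $O \in \BB$ with $x \in \partial O$,
there is at most one $i$ such that $z^i_j \in O$ for infinitely many $j$.
\end{itemizz}
\end{definition}

The next lemma is the reason for our choice of $M$.

\begin{lemma}
\label{lemma-corners}
Every admissible coloring $\chi$ has $\cc = 2^{\aleph_0}$ corners.
\end{lemma}
\begin{proof}
First observe that for each edge $e$ and each end $v$ of $e$:
\begin{itemize}
\item[$(*)$] At least two vertices of $\Lambda(e,v)$ each lie on $m$ or more
edges of color $\chi(e)$.
\end{itemize}
Otherwise, the number of middle children of color $\chi(e)$ would be at most
$N + (N-1)(m-1) \le Nm < N^2/2$.

Call a vertex \emph{mixed} iff it lies on at least $m$ red edges and at least
$m$ blue edges. A \emph{state} of level $j$ consists of a vertex $v$ of $G_j$
and distinct edges $e^0, \ldots, e^{2m-1}$ of $G_j$ with end $v$, of which
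the first $m$ are red and the last $m$ are blue. So every mixed vertex
carries a state.

There is a state of level $1$. Indeed, if $e_0$ is red, then by $(*)$ some
vertex of $\Lambda(e_0,1)$ lies on $m$ red edges, and it is joined to the
vertices $(1,a)$ by $N$ blue edges. If $e_0$ is blue, use $\Lambda(e_0,0)$.

To each state $(v; e^0, \ldots, e^{2m-1})$ of level $j$ we assign two
successor states of level $j+1$. There are two cases.

If some $\Lambda(e^i,v)$ contains two mixed vertices, choose a state at each
of them. Call the passage to either of these states a \emph{move}.

If not, then by $(*)$ we may choose, for each $i$, a vertex
$w^i \in \Lambda(e^i,v)$ which is not mixed and lies on at least $m$ edges of
color $\chi(e^i)$. Then $w^i$ lies on at most $m-1$ edges of the other color.
Hence, for all but at most $2m(m-1)$ values of $a < N$, the edge joining
$(v,a)$ to $w^i$ has color $\chi(e^i)$ for every $i < 2m$.
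Choose two such values of $a$. Each gives a state at $(v,a)$ whose
$i^{\mathrm{th}}$ edge is a child of $e^i$. Call the passage to either of
these states a \emph{stay}.

In both cases, the two successors have distinct vertices of the same height.
Starting from one state of level $1$, we obtain a binary tree of states.
Consider a branch, with states $(v_j; e^0_j, \ldots, e^{2m-1}_j)$ for
$j \ge 1$. The image of $v_{j+1}$ in $G_j$ is $v_j$ after a stay. After a
move, it is at distance $3^{-j-1}$ from $v_j$, and the height changes by
exactly $\pm 3^{-j-1}$. Thus, for each $k$, the images of the $v_j$ in $G_k$
converge, and the limits define a point $x \in M$ with
\[
d_k(\pi_k(x), v_k) \le \sum_{j > k} 3^{-j} = \tfrac12 \cdot 3^{-k}
\qquad (k \ge 1). \tag{$\dagger$}
\]
If two branches first differ at level $k$, then their vertices at that level
are distinct and non-adjacent, and so are at distance at least
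$2 \cdot 3^{-k}$. By $(\dagger)$, the branches yield different points.
It remains to see that each such $x$ is a corner.

Item (a) of Definition \ref{def-corner} is clear. For (b), $(\dagger)$ gives
$d_j(\pi_j(z^i_j), \pi_j(x)) \le \frac32 \cdot 3^{-j}$, and the same bound
holds for the projections to each $G_k$ with $k \le j$.

For (c), suppose that $x \in \partial\St(w)$, where $w$ is a vertex of $G_k$.
Then $\pi_k(x)$ is a vertex adjacent to $w$, and by $(\dagger)$ this vertex
is $v_k$. In particular, $h(x)$ is the height of $v_k$. It follows that there
are no moves after level $k$: if the first one led to level $j > k$, it would
change the height by $3^{-j}$, while all later moves together would change it
by at most $\frac12 \cdot 3^{-j}$. So, for $j \ge k$, the edge $e^i_j$ is a
descendant of $e^i_k$, and $z^i_j$ is over $e^i_k$. Such a point is in
$\St(w)$ only if $e^i_k$ is the edge joining $v_k$ to $w$, and this holds for
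at most one $i$.
\end{proof}

\section{The Inverse Limit}
\label{sec-inv}

The following property will be carried through the induction.

\begin{definition}
A space is \emph{tiled} iff it is a non-empty first countable compactum which
is the union of finitely many closed separable subspaces, each with
$\ind \le 1$. These subspaces are its \emph{tiles}.
\end{definition}

A tiled space is separable, and has $\dim \le 1$ by the sum theorem.
The goal of this section is:

\begin{lemma}
\label{lemma-step}
Let $Y$ be tiled, with $1 \le \Ind Y < \infty$. Then there are a tiled space
$X$ and disjoint non-empty closed $G_\delta$ sets $A,B \subseteq X$ such
that:
\begin{itemizz}
\item[1.] Every partition between $A$ and $B$ contains a copy of $Y$.
\item[2.] $\Ind X = \Ind Y + 1$.
\item[3.] $\ind X = \max(2, \ind Y)$.
\end{itemizz}
\end{lemma}

The upper bounds will use two elementary observations.

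\begin{lemma}
\label{lemma-product}
If $Y$ and $T$ are compacta and $\ind T = 0$, then
$\ind(Y \times T) \le \ind Y$ and $\Ind(Y \times T) \le \Ind Y$.
\end{lemma}
\begin{proof}
Induct on the dimension of $Y$. For $\ind$, use the open sets $O \times C$
with $C$ clopen, whose boundaries are $\partial O \times C$.
For $\Ind$, let $H_0,H_1 \subseteq Y \times T$ be closed and disjoint.
By compactness, $T$ splits into finitely many clopen sets $C$ such that
$H_0 \cap (Y \times C)$ and $H_1 \cap (Y \times C)$ have disjoint projections
to $Y$. Choose a partition $L_C$ between these projections with
$\Ind L_C < \Ind Y$, and use $\bigcup_C L_C \times C$.
\end{proof}

\begin{lemma}
\label{lemma-clopen}
Let $F$ be a compactum, let $F_0 \subseteq F$ be closed with
$\ind F_0 \le 0$, and let $n \in \omega$. Assume that each point of
$F \setminus F_0$ has a clopen neighborhood which misses $F_0$ and has
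$\Ind \le n$. Then $\Ind F \le n$.
\end{lemma}
\begin{proof}
A connected set meeting $F_0$ is contained in $F_0$, and so is a singleton.
Thus each point of $F_0$ has a local base of clopen sets in $F$.
Given disjoint closed $H_0,H_1$, we may therefore split $F$ into finitely
many clopen sets, each of which either misses one of $H_0,H_1$ or has
$\Ind \le n$. Use the empty partition in the sets of the first kind, and a
partition with $\Ind \le n-1$ in each of the others.
\end{proof}

Now fix $Y$ as in Lemma \ref{lemma-step}, with non-empty tiles
$Y_0, \ldots, Y_{m-1}$, and use this $m$ in Section \ref{sec-graphs}.
For $i < 2m$, let $\bar\imath < m$ be the residue of $i$ modulo $m$.
Fix disjoint dense sets $Q_0,Q_1 \subseteq [0,1]$.

For a countably infinite set $I$ and a map $s : I \to Y$, let
\[
K(s) = \{(s(a),a) : a \in I\} \cup (Y \times \{\infty\})
\ \subseteq\ Y \times (I \cup \{\infty\}) ,
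\]
where $I \cup \{\infty\} \cong \omega + 1$ is the one-point compactification
of the discrete set $I$. This is a closed subspace, which we write as
$I \cup Y$. The points of $I$ are isolated, and the limit points of a set
$J \subseteq I$ are the cluster points in $Y$ of the sequence $s \res J$.
If $s(J) \subseteq Y_k$, then $\overline J$ embeds as a closed set in
$Y_k \times (\omega+1)$, so that $\ind \overline J \le 1$.
Say that $s \res J$ \emph{fills} $Y_k$ iff $s(J) \subseteq Y_k$ and every
point of $Y_k$ is a cluster point of $s \res J$. Since $Y_k$ is separable,
this can be arranged on any infinite $J$.

Our first space $Z_0$ is $M$ together with countably many copies of one such
$K(s)$. Let $I$ be the disjoint union of countably infinite sets
$I_{k,i,c}$, for $k,i < m$ and $c < 2$. Choose $s : I \to Y$ so that each
$s \res I_{k,i,c}$ fills $Y_k$, and let $P = K(s)$.
For $e \in E$, let $P_e = \{e\} \times P$, and fix a point $z_e \in M$ over
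$e$. Let $R \cup \{\infty\}$ be the one-point compactification of the
topological sum $R$ of the $P_e$, and let
\[
Z_0 = (M \times \{\infty\}) \cup \bigcup_{e \in E} (\{z_e\} \times P_e)
\ \subseteq\ M \times (R \cup \{\infty\}) .
\]
This is a compactum, which we write as $M \cup \bigcup_e P_e$. Each $P_e$ is
clopen in $Z_0$, and the first coordinate gives a retraction
$\rho : Z_0 \to M$ which sends $P_e$ to $z_e$.
Let $D_{k,i,c} = E \times I_{k,i,c}$. These are disjoint countable sets of
isolated points of $Z_0$.

\begin{definition}
A \emph{task} is a pair $(\chi,d)$, where $\chi$ is an admissible coloring
and $d$ is a function on $E \times m \times 2$ such that each $d(e,i,c)$ is
in $D_{k,i,c} \cap P_{e'}$ for some $k < m$ and some descendant $e'$ of $e$.
\end{definition}

There are at most $\cc$ tasks. List them, allowing repetitions, as
$\langle (\chi_\alpha,d_\alpha) : \alpha < \cc \rangle$.

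\begin{conditions}
\label{cond}
For $\alpha < \cc$, we choose $t_\alpha \in M$, $c_\alpha < 2$, disjoint
infinite sets $S^i_\alpha$ \textup(for $i < 2m$\textup) with union
$S_\alpha$, and a map $s_\alpha : S_\alpha \to Y$, so that:
\begin{itemizz}
\item[C1.] The $t_\alpha$ are distinct, and $h(t_\alpha) \notin Q_{c_\alpha}$.
\item[C2.] $S^i_\alpha \subseteq \bigcup_{k < m} D_{k,\bar\imath,c_\alpha}$,
and $S_\alpha$ is a sequence converging to $t_\alpha$ in $Z_0$.
\item[C3.] Each point of $S^i_\alpha$ is of the form
$d_\alpha(e,\bar\imath,c_\alpha)$, where $\chi_\alpha(e)$ is red if $i < m$
and blue if $i \ge m$.
\item[C4.] If $O \in \BB$ and $t_\alpha \in \partial O$, then
$S^i_\alpha \cap \rho\iv(O)$ is infinite for at most one $i$.
\item[C5.] $s_\alpha \res S^i_\alpha$ fills $Y_{\bar\imath}$.
\end{itemizz}
\end{conditions}

To obtain these, use Lemma \ref{lemma-corners} to choose a corner $t_\alpha$
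of $\chi_\alpha$ different from all the earlier $t_\beta$, and then choose
$c_\alpha$ to satisfy (C1). Let the edges $e^i_j$ witness that $t_\alpha$ is
a corner, and put $a^i_j = d_\alpha(e^i_j,\bar\imath,c_\alpha)$.
Then $a^i_j \in P_{e'}$ for some descendant $e'$ of $e^i_j$. So
$\rho(a^i_j)$ is over $e^i_j$, and $e'$ has level at least $j$. Hence there
is an infinite $J \subseteq \omega \setminus \{0\}$ such that the $a^i_j$,
for $i < 2m$ and $j \in J$, lie in pairwise different sets $P_{e'}$.
Let $S^i_\alpha = \{a^i_j : j \in J\}$. Now (C2), (C3), (C4) follow from
items (b), (a), (c) of Definition \ref{def-corner}, respectively.
Finally, choose $s_\alpha$ to satisfy (C5).

We next expand the points $t_\alpha$, one at a time.
Let $K_\alpha = K(s_\alpha) = S_\alpha \cup Y^\alpha$, where $Y^\alpha$ is a
new copy of $Y$. Let $W_\alpha$ be the topological sum of the compacta
$Z_0 \setminus S_\alpha$ and $K_\alpha$; as a set,
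$W_\alpha = Z_0 \cup Y^\alpha$. The map $q_\alpha : W_\alpha \to Z_0$ which
fixes the points of $Z_0$ and sends $Y^\alpha$ to $t_\alpha$ is continuous
by (C2). For $0 < \beta \le \cc$, let
\[
Z_\beta = \Big\{ (z, \langle w_\alpha : \alpha < \beta \rangle) \in
Z_0 \times \prod_{\alpha < \beta} W_\alpha \ :\
q_\alpha(w_\alpha) = z \mbox{ for all } \alpha < \beta \Big\} .
\]
These compacta form a continuous inverse system under the natural
projections. Let $X = Z_\cc$, and let $\sigma : X \to Z_0$ be the projection.
Since the $t_\alpha$ are distinct, we may identify $X$, as a set, with
$Z_0 \cup \bigcup_\alpha Y^\alpha$. Here, $z \in Z_0$ stands for the point
all of whose coordinates are $z$, and $y \in Y^\alpha$ stands for the point
with $w_\alpha = y$ and all other coordinates $t_\alpha$.
Let $r = \rho \circ \sigma : X \to M$. Call the sets $P_e$ and $K_\alpha$ the
\emph{blocks} of $X$.

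\begin{lemma}
\label{lemma-structure}
$X$ is first countable, and:
\begin{itemizz}
\item[1.] The blocks are clopen, and their union is $X \setminus M$.
The blocks and $M$ retain their original topologies, and $r$ is a retraction.
\item[2.] Let $z \in M$, and let $O$ range over any local base at $z$ in $M$.
Then the sets $r\iv(O) \setminus C$, where $C$ is a finite union of blocks,
form a local base at $z$ in $X$.
\item[3.] If $O \subseteq M$ is open, then
$\partial (r\iv(O)) \subseteq \partial O \cup
\bigcup \{Y^\alpha : t_\alpha \in \partial O\}$.
\end{itemizz}
\end{lemma}
\begin{proof}
For (1), $P_e$ is the preimage under $\sigma$ of a clopen subset of $Z_0$,
and $K_\alpha$ is the preimage of a clopen subset of $W_\alpha$ under the
$\alpha^{\mathrm{th}}$ coordinate map. These maps are one-to-one on the
blocks in question, and so are homeomorphisms there by compactness.
The blocks cover exactly $X \setminus M$. Thus $M$ is closed, and $\sigma$ is
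a homeomorphism on it.

For (2), the sets $r\iv(\overline O) \setminus C$ form a downward directed
family of closed neighborhoods of $z$ with intersection $\{z\}$, and $X$ is
compact. Moreover, $r\iv\{z\} \setminus \{z\}$ is covered by the countably
many $P_e$ and at most one $K_\alpha$, so $X$ is first countable at $z$.
It is first countable at the other points because each block embeds in
$Y \times (\omega+1)$.

For (3), the boundary is contained in $r\iv(\partial O)$, and it misses each
$P_e$ because $r$ is constant on this open set.
\end{proof}

\begin{proofof}{Lemma \ref{lemma-step}}
Let $A = (h \circ r)\iv [0,1/3]$ and $B = (h \circ r)\iv [2/3,1]$.
These are disjoint non-empty closed $G_\delta$ sets. Let $n = \Ind Y$.
By Lemma \ref{lemma-product}, each block has $\ind \le \ind Y$ and
$\Ind \le n$. We shall also use the fact that removing a clopen set from an
open set does not enlarge its boundary.

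\smallskip
\emph{$X$ is tiled.}
For $k,i < m$ and $c < 2$, let
$T_{k,i,c} = M \cup \overline{D_{k,i,c}}$, with the closure taken in $X$.
These $2m^2$ sets are closed and separable. They cover $X$, since $I$ is
dense in $P$ and $S_\alpha$ is dense in $K_\alpha$.
Fix one of them, $T = T_{k,i,c}$; we show that $\ind T \le 1$.

The set $T \cap P_e$ is the closure of $\{e\} \times I_{k,i,c}$, and
$s(I_{k,i,c}) \subseteq Y_k$, so $\ind(T \cap P_e) \le 1$.
The set $T \cap K_\alpha$ is the closure of $D_{k,i,c} \cap S_\alpha$.
By (C2), it is empty unless $c_\alpha = c$, and
$D_{k,i,c} \cap S_\alpha \subseteq S^i_\alpha \cup S^{m+i}_\alpha$, which
$s_\alpha$ maps into $Y_i$. So $\ind(T \cap K_\alpha) \le 1$.
This handles the points of $T \setminus M$.

At the points of $M$, apply Lemma \ref{lemma-structure}(2) with open sets $O$
such that $h(\partial O)$ is a finite subset of $Q_c$; these form a base by
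Lemma \ref{lemma-bases}(3). If $t_\alpha \in \partial O$, then
$c_\alpha \ne c$ by (C1), so that $T \cap K_\alpha = \emptyset$.
By Lemma \ref{lemma-structure}(3), the boundary of $T \cap r\iv(O)$ in $T$ is
therefore contained in $\partial O$, which has $\ind \le 0$.

\smallskip
\emph{Every partition between $A$ and $B$ contains a copy of $Y$.}
Let $L$ be such a partition, with sides $U \supseteq A$ and $V \supseteq B$.
If $L$ contains $\{e\} \times Y \subseteq P_e$ for some $e$, we are done.
Otherwise, choose $y_e \in (\{e\} \times Y) \setminus L$ for each $e \in E$.
Let $\varphi(e)$ be red if $y_e \in U$ and blue if $y_e \in V$.
If $e$ has heights in $[0,1/3]$, then $P_e \subseteq A$, so $\varphi(e)$ is
red; likewise, $\varphi(e)$ is blue if $e$ has heights in $[2/3,1]$.
Let $\chi$ be given by Lemma \ref{lemma-majority}.

Given $e \in E$, $i < m$ and $c < 2$, take a descendant $e'$ of $e$ with
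$\varphi(e') = \chi(e)$, and take $k$ with $y_{e'} \in \{e'\} \times Y_k$.
Then $y_{e'}$ is a limit point of $\{e'\} \times I_{k,i,c}$, so we may choose
$d(e,i,c)$ in this set on the same side of $L$ as $y_{e'}$.
Thus $d(e,i,c)$ is in $U$ if $\chi(e)$ is red, and in $V$ if $\chi(e)$ is
blue.

Now $(\chi,d)$ is a task, say $(\chi_\alpha,d_\alpha)$. By (C3), we have
$S^i_\alpha \subseteq U$ and $S^{m+i}_\alpha \subseteq V$ for all $i < m$.
By (C5), each point of the $i^{\mathrm{th}}$ tile of $Y^\alpha$ is a limit
point of both of these sets. Hence
$Y^\alpha \subseteq \overline U \cap \overline V \subseteq L$.

\smallskip
\emph{$\Ind X = n+1$.}
We have just shown that $\Ind X \ge n+1$. For the other inequality, let
$H_0,H_1 \subseteq X$ be closed and disjoint. Choose a finite union $O$ of
stars with $H_0 \cap M \subseteq O$ and $\overline O \cap H_1 = \emptyset$.
Let $G = r\iv(O)$ and $F = \partial G$. Since $F \cap M \subseteq \partial O$
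has $\ind \le 0$, and the blocks have $\Ind \le n$, Lemma \ref{lemma-clopen}
gives $\Ind F \le n$.

The compact set $(H_0 \setminus G) \cup (H_1 \cap \overline G)$ misses $M$,
so it is contained in a finite union $C$ of blocks. Then $C$ is a finite sum
of clopen subsets of blocks, so $\Ind C \le n$. In $X \setminus C$, the set
$F \setminus C$ is a partition between $H_0 \setminus C$ and
$H_1 \setminus C$. In $C$, choose a partition between $H_0 \cap C$ and
$H_1 \cap C$ with $\Ind \le n-1$. The union of the two is a partition between
$H_0$ and $H_1$ with $\Ind \le n$.

\smallskip
\emph{$\ind X = \max(2,\ind Y)$.}
Since $X$ contains a copy of $Y$, we have $\ind X \ge \ind Y$; and
$\ind X \ge 2$ because $\Ind X \ge 2$. The points outside $M$ lie in blocks,
which are clopen and have $\ind \le \ind Y$. So, by Lemma
\ref{lemma-structure}(2), it is enough to show that
$F = \partial(r\iv(O))$ has $\Ind F \le 1$ whenever $O$ is a single star.

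By Lemma \ref{lemma-structure}(3), $F \cap M \subseteq \partial O$, and every
other point of $F$ lies in some $K_\alpha$ with $t_\alpha \in \partial O$.
For such an $\alpha$, we have $t_\alpha \notin O$, so
$K_\alpha \cap r\iv(O) = S_\alpha \cap \rho\iv(O)$. By (C4), all but finitely
many points of this set lie in one $S^i_\alpha$. By (C5), its boundary
$F \cap K_\alpha$ is then a closed subset of the tile of $Y^\alpha$
corresponding to $Y_{\bar\imath}$. Thus $\ind(F \cap K_\alpha) \le 1$, and
hence $\Ind(F \cap K_\alpha) \le 1$. Now Lemma \ref{lemma-clopen} gives
$\Ind F \le 1$.
\end{proofof}

\section{The Possible Triples}
\label{sec-triples}

Lemma \ref{lemma-step} lets us raise $\Ind$ alone. To raise both inductive
dimensions together, we collapse the set $A$ to a point.

\begin{lemma}
\label{lemma-both}
If $Y$ is tiled and $1 \le \ind Y = \Ind Y = \ell < \infty$, then there is a
tiled $Y'$ with $\ind Y' = \Ind Y' = \ell + 1$.
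\end{lemma}
\begin{proof}
First note that collapsing a non-empty closed subset $F$ of a compactum $T$
to a point $p$ does not increase $\Ind$. Given two disjoint closed sets in
$T/F$, we may enlarge one of them, if necessary, so that it contains $p$.
A partition between their preimages then misses $F$, and so maps
homeomorphically onto a partition in $T/F$.

Now take $X,A,B$ from Lemma \ref{lemma-step}, and let $Y' = X/A$, with $p$
the image of $A$. This compactum is first countable because $A$ is a
$G_\delta$. The tiles of $X$ have $\Ind \le 1$, so their images do also, and
$Y'$ is tiled. Likewise, $\Ind Y' \le \Ind X = \ell+1$.
Every partition in $Y'$ between $p$ and the image of $B$ is homeomorphic to
its preimage, which is a partition between $A$ and $B$ and hence contains a
copy of $Y$. Therefore $\ind Y' \ge \ell+1$.
\end{proof}

\begin{proofof}{Theorems \ref{thm-main} and \ref{thm-triples}}
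In Theorem \ref{thm-triples}, $(2) \to (1)$ is trivial, and $(1) \to (3)$
restates the classical relations. We prove $(3) \to (2)$, of which Theorem
\ref{thm-main} is the case $k = 1$, $\ell = 2$.
The triples $(0,0,0)$ and $(1,1,1)$ are realized by a point and by $[0,1]$.

Starting with $X_{1,1} = [0,1]$, Lemma \ref{lemma-both} yields tiled spaces
$X_{\ell,\ell}$ with $\ind = \Ind = \ell$ for all finite $\ell \ge 1$.
For $\ell \ge 2$, repeated application of Lemma \ref{lemma-step} then yields
tiled spaces $X_{\ell,n}$ with $\ind = \ell$ and $\Ind = n$ for all finite
$n \ge \ell$. Each of these has $\dim \le 1$ because it is tiled, and
$\dim \ne 0$ because $\Ind \ne 0$.

For finite $\ell \ge 2$, let $X_{\ell,\infty}$ be the one-point
compactification of the sum of the $X_{\ell,n}$ for $\ell \le n < \omega$.
Let $X_{\infty,\infty}$ be the one-point compactification of the sum of the
$X_{n,n}$ for $1 \le n < \omega$. These spaces are separable and first
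countable, and have $\dim = 1$ by the countable sum theorem.
The point at infinity has a local base of clopen sets, so
$\ind X_{\ell,\infty} = \ell$ for $2 \le \ell \le \infty$. By monotonicity,
$\Ind X_{\ell,\infty} = \infty$.

Finally, if $1 \le k \le \ell \le n \le \infty$ and $\ell \ge 2$, then the
topological sum of $X_{\ell,n}$ and $[0,1]^k$ (the Hilbert cube, if
$k = \infty$) realizes $(k,\ell,n)$.
\end{proofof}

\section{Further Remarks}
\label{sec-rem}

The space $X_{2,\infty}$ has no finite $\Ind$, but it does have a transfinite
large inductive dimension $\trInd$ (see \cite{En}):

\begin{remark}
$\ind X_{2,\infty} = 2$ and $\trInd X_{2,\infty} = \omega$.
\end{remark}
\begin{proof}
Of any two disjoint closed sets, one misses the point at infinity, and so is
contained in the union of finitely many summands. There is then a partition
between them inside this union, and it has finite $\Ind$.
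So $\trInd \le \omega$, and equality holds because $\Ind = \infty$.
\end{proof}

Unlike \cite{HK}, we need no guessing principle. The information about a
partition which is used in Section \ref{sec-inv} is a task, and this is a
countable object defined from $Z_0$ alone. There are only $\cc$ tasks, and
Lemma \ref{lemma-corners} provides $\cc$ possible points for each one.
Since no point of $M$ is expanded twice, the limit is first countable.

The space of \cite{HK} is a locally connected continuum, whereas the spaces
given by Lemma \ref{lemma-step} have dense sets of isolated points.
These points are what allow us to prescribe the maps $s_\alpha$ freely.
Our argument does not decide whether Theorem \ref{thm-main} can be witnessed
by locally connected continua.

\end{document}
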